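\documentclass[runningheads]{llncs}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\set}[2]{\{ #1 : #2 \}}
\newcommand{\DS}[2]{\mathrm{DgSp}_{#1}(#2)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Spectra of Transcendence via Curves of Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kalimullin, Miller, and Schoutens proved that the degree spectra of
transcendence and of algebraic independence on a computable field can
consist of any one c.e.\ degree, of the c.e.\ degrees that enumerate a
given $\Sigma^0_2$ set, or of the c.e.\ degrees above a given
$\Delta^0_2$ degree. We give a short, self-contained proof of these
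results from a single construction. Fermat's Last Theorem and the covering
theory of Fermat curves are replaced by two elementary observations: one
cross-ratio is divisible by a prime, and a real square is not negative.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Metakides and Nerode \cite{MN79} built a computable field with no
computable transcendence basis. In many classes of structures such a defect
can be repaired by passing to a \emph{computable copy}, that is, to an
isomorphic computable structure; see \cite{HMM15}. Kalimullin, Miller, and
Schoutens \cite{KMS19} showed that for fields it can be beyond repair.
Indeed, they produced a field in whose computable copies transcendence
always has a prescribed c.e.\ degree, and a field for which the possible
degrees are exactly the c.e.\ degrees that enumerate a prescribed
$\Sigma^0_2$ set. We reprove both theorems in Section \ref{sec:spectra}.

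Their strategy, which we keep, is to label a transcendental element $x$ by
making it a coordinate of a point on the $i$-th curve of some family, and
to erase the label, if necessary, by declaring $x$ rational. Two things
must be checked. First, points on the other curves must not generate a
transcendental point on the $i$-th curve. Second, for the theorem on a
single degree, one must control the algebraic points of the $i$-th curve,
although erasing other labels keeps adding algebraic numbers to the field.
The family used in \cite{KMS19} is a sparse sequence of Fermat curves from
Miller and Schoutens \cite{MS13}. Its properties rest on Fermat's Last
Theorem and on a result of Baker, Gonz\'alez-Jim\'enez, Gonz\'alez, and
Poonen \cite{BGGP05} about curves dominated by Fermat curves.

We use instead the curves
$$ Y^2=\pm\sqrt{p}\,(X^2+1)(X^2+9)(X^2+p^2),\qquad p\geq 5\text{ prime}.$$
The sextic settles the first problem, since the cross-ratios of its roots
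determine $p$. The factor $\sqrt p$ settles the second, since its sign can
be reversed without disturbing any other curve. The only fact about
curves that we quote, beyond the basic rules for differentials, is the
genus of $Y^2=f(X)$ for a sextic $f$.

Several ingredients have precedents. Miller and Schoutens \cite[\S2]{MS13}
observed that nonisomorphic curves of one genus $g\geq2$ do not cover each
other, but turned to Fermat curves in order to know the rational points.
Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS18} coded graphs into
fields with curves of equal genus, and used real embeddings to exclude
points. The argument by differentials and branch points in Section
\ref{sec:curves} is classical. Our contribution is the family above, with a
separate real embedding protecting each curve, and the reduction of both
theorems to one construction, given in Section \ref{sec:fields}.

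All our fields have characteristic $0$. As in \cite{KMS19}, $T$ denotes the
set of elements of a field that are transcendental over $\Q$, and $I$ the
set of finite tuples that are algebraically independent over $\Q$. In a
computable field both sets are co-c.e., and $T\leq_T I$. The following
standard fact gives upper bounds for $I$.

\begin{lemma}
\label{lemma:basis}
If a computable field has a transcendence basis $B$ that is c.e.\ in a set
$D$, then $I\leq_T D$.
\end{lemma}
\begin{proof}
A tuple $(a_1,\ldots,a_n)$ is independent just if it extends to a tuple
$(a_1,\ldots,a_m)$ such that $m$ distinct elements of $B$ are algebraic
over $\Q(a_1,\ldots,a_m)$. The condition is sufficient by counting
transcendence degrees. For necessity, choose distinct $b_1,\ldots,b_m\in B$
over which $a_1,\ldots,a_n$ are algebraic, and extend the tuple to a
transcendence basis of $\Q(a_1,\ldots,a_n,b_1,\ldots,b_m)$. Thus $I$ is
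c.e.\ in $D$, and it is also co-c.e.
\qed\end{proof}

Our notation from computability theory follows \cite{S87}. For places and
differentials of function fields we refer to \cite{St09}.

\section{Curves of Genus Two}
\label{sec:curves}

Let $p_0<p_1<\cdots$ be the primes $\geq5$, and set
$$ f_i(X)=(X^2+1)(X^2+9)(X^2+p_i^2).$$
This polynomial is positive on $\mathbb R$. Its six roots are distinct,
being $\sqrt{-1}$ times the elements of $R_i=\{\pm1,\pm3,\pm p_i\}$.

We use the following textbook fact \cite[\S6.2]{St09}. If $L$ is
algebraically closed, $x$ is transcendental over $L$, and $y^2=f(x)$ with
$f\in L[X]$ squarefree of degree $6$, then $L(x,y)$ has genus $2$. That is,
its \emph{regular} differentials (those without poles) form a vector space
of dimension $2$ over $L$.

\begin{proposition}
\label{prop:curves}
Let $L$ be algebraically closed, let $x$ be transcendental over $L$, and
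let $y^2=f_j(x)$. If $u,v\in L(x,y)$ satisfy $v^2=f_i(u)$ and $u\notin L$,
then $i=j$.
\end{proposition}
\begin{proof}
The nonzero differentials $du/v$ and $u\,du/v$ are regular. Indeed, at a
place where $u$ is finite, $v$ is finite too, and $v$ and $f_i'(u)$ do not
both vanish. So $du/v=2\,dv/f_i'(u)$ has no pole there, nor has $u\,du/v$.
At a pole of $u$ of order $m$, the orders of $v$ and $du$ are $-3m$ and
$-m-1$, so the two differentials have orders $2m-1$ and $m-1$.

For the same reason $dx/y$ and $x\,dx/y$ are regular, and hence they form a
basis of the regular differentials. So there are $a,b,c,d\in L$ with
$$ \frac{u\,du}{v}=(ax+b)\frac{dx}{y},\qquad
   \frac{du}{v}=(cx+d)\frac{dx}{y}.$$
Dividing, we find that $u=\mu(x)$ for the M\"obius transformation
$\mu(x)=\frac{ax+b}{cx+d}$. The second equation now gives
$v/y=\mu'(x)/(cx+d)$, so $f_i(\mu(x))/f_j(x)$ is a square in $L(x)$.
Therefore $f_i\circ\mu$ has odd order at each root of $f_j$. Since its only
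pole has order $6$, it vanishes at those roots. Thus $\mu$ maps the six
roots of $f_j$ onto the six roots of $f_i$, and so $R_i$ and $R_j$ have the
same set of cross-ratios.

Suppose $i\neq j$. By symmetry we may assume that $p=p_i>p_j$. The
difference of two distinct elements of $R_j$ is even and has absolute value
less than $2p$, so it is prime to $p$. Every cross-ratio of $R_j$ is thus a
quotient of integers prime to $p$. But the elements $p,1,-p,3$ of $R_i$
have cross-ratio
$$ \frac{(p+p)(1-3)}{(p-3)(1+p)},$$
which is not such a quotient.
\qed\end{proof}

We also need to know that a transcendental point brings no new algebraic
elements with it.

\begin{lemma}
\label{lemma:constants}
Let $x$ be transcendental over a field $L$, and let $y^2=cf_j(x)$ with
$0\neq c\in L$. Then every $a\in L(x,y)$ algebraic over $L$ lies in $L$.
\end{lemma}
\begin{proof}
The squarefree polynomial $cf_j(x)$ is not a square in $L(a)(x)$, so
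$L(x)\subseteq L(a,x)\subsetneq L(x,y)$. As $[L(x,y):L(x)]=2$, we get
$a\in L(x)$, and hence $a\in L$.
\qed\end{proof}

\section{Construction of the Fields}
\label{sec:fields}

We erase labels before attaching any curves. The method is that of
Metakides and Nerode \cite{MN79}.

\begin{lemma}
\label{lemma:collapse}
For each c.e.\ set $W$, there are a computable algebraically closed field
$\Omega$ and a computable sequence $\la x_n\ra_{n\in\omega}$ in $\Omega$
such that $x_n\in\Q$ for $n\in W$, while the $x_n$ with $n\notin W$ are
algebraically independent.
\end{lemma}
\begin{proof}
List the ring $\Q[X_0,X_1,\ldots]$ effectively as $g_0,g_1,\ldots$, and
enumerate $W$ without repetitions, at most one element per stage. If $n$
enters $W$ at stage $s$, substitute a natural number for $X_n$, chosen so
that each of $g_0,\ldots,g_s$ that is nonzero after the earlier
substitutions remains nonzero. Only finitely many values fail, so we can
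find one that works.

Performing all the substitutions defines a homomorphism from
$\Q[X_0,X_1,\ldots]$ onto $\Q[X_n:n\notin W]$. Its kernel is decidable,
because $g_s$ lies in it just if the substitutions made before stage $s$
turn $g_s$ into $0$. The quotient by this kernel is therefore a computable
domain, with a computable fraction field. By Rabin's theorem \cite{R60},
every computable field embeds computably into a computable algebraically
closed field. Let $\Omega$ be such a field, and $x_n$ the image of $X_n$.
\qed\end{proof}

Our labels are the polynomials
$$ P_i(X,Y)=Y^4-p_i\,f_i(X)^2\ \in\ \Z[X,Y].$$
Notice that $P_i(u,v)=0$ just if $v^2=cf_i(u)$ for a square root $c$ of
$p_i$.

Fix a c.e.\ set $W$ and a computable function $t:\omega\to\omega$. Take
$\Omega$ and $\la x_n\ra$ from Lemma \ref{lemma:collapse}, and let $y_n$ be
the first root of $P_{t(n)}(x_n,Y)$ in $\Omega$. With $k$ either $\Q$ or
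the field $\Qbar$ of algebraic numbers in $\Omega$, define
$$ F(k,W,t)=k(x_n,y_n:n\in\omega)\ \subseteq\ \Omega.$$
This is a c.e.\ subset of $\Omega$. Renaming its elements by a computable
bijection with $\omega$ makes it a computable field, in which the sequence
$\la x_n\ra$ is still computable. For $n\in W$ both $x_n$ and $y_n$ are
algebraic, and $\set{x_n}{n\notin W}$ is a transcendence basis.

\begin{proposition}
\label{prop:fields}
The field $F=F(k,W,t)$ has the following properties.
\begin{enumerate}
\item[(a)] In $F$ itself, $T\equiv_T I\equiv_T W$.
\item[(b)] If $u,v\in F$ and $P_i(u,v)=0$, then $u$ is algebraic over
$\Q(x_n: n\notin W,\ t(n)=i)$.
\item[(c)] In every computable copy of $F$, the set $t(\Wbar)$ is c.e.\
in $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Since $n\in W$ just if $x_n\notin T$, we have $W\leq_T T\leq_T I$.
Lemma \ref{lemma:basis} gives $I\leq_T W$.

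(b) Take a minimal finite $J\subseteq\Wbar$ such that $u$ is algebraic over
$\Q(x_n:n\in J)$. We show that $t(j)=i$ for each $j\in J$. Let $L$ be the
algebraic closure of $\Q(x_n:n\neq j)$ in $\Omega$, so that $x_j\notin L$
and $F\subseteq L(x_j,y_j)$. By minimality and the exchange property, $x_j$
is algebraic over $L(u)$, and so $u\notin L$. After dividing $v$ and $y_j$
by suitable fourth roots of $p_i$ and $p_{t(j)}$, which lie in $L$, we have
$v^2=f_i(u)$ and $y_j^2=f_{t(j)}(x_j)$. Proposition \ref{prop:curves} gives
$t(j)=i$.

(c) By (b) and the choice of the $y_n$, we have $i\in t(\Wbar)$ just if
$P_i$ has a zero $(u,v)$ in $F$ with $u$ transcendental. The same then
holds in any computable copy, where a $T$-oracle lets us search for such a
zero.
\qed\end{proof}

\section{The Degree Spectra}
\label{sec:spectra}

\begin{definition}
Let $F$ be a computable field and $R$ one of the relations $T$ and $I$. The
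\emph{degree spectrum} $\DS{F}{R}$ is the set of Turing degrees that $R$
has in the computable copies of $F$.
\end{definition}

As $T$ and $I$ are co-c.e., their spectra contain only c.e.\ degrees. To
confine them to a single degree we take $k=\Q$, and show that a label which
is never erased has no algebraic zeros at all.

\begin{theorem}[Kalimullin, Miller \& Schoutens \cite{KMS19}]
\label{thm:singleton}
Given any c.e.\ degree $\bfc$, some computable field $F$ satisfies
$\DS{F}{T}=\DS{F}{I}=\{\bfc\}$.
\end{theorem}
\begin{proof}
Take a c.e.\ set $C\in\bfc$, and let $F=F(\Q,C,\mathrm{id})$. For each $n$,
the element $c_n=y_n^2/f_n(x_n)$ of $F$ is a square root of $p_n$. Let $A$
be the field generated by all the $c_n$ and by the $y_n$ with $n\in C$.
Then $A$ is algebraic over $\Q$, and $F=A(x_n,y_n:n\notin C)$. Adjoining
these pairs one at a time, we see from Lemma \ref{lemma:constants} that $A$
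contains every algebraic element of $F$.

We claim that if $i\notin C$, then $P_i$ has no zero in $A$. Suppose that
$u,v\in A$ and $v^2=cf_i(u)$, where $c=\pm c_i$. Square roots of distinct
primes generate linearly disjoint extensions of $\Q$, so their signs can be
chosen independently. Hence there is an embedding $\sigma:A\to\mathbb C$
with $\sigma(c)<0$ and with $\sigma(c_n)>0$ for all $n\neq i$. For $n\in C$
we have $n\neq i$ and $x_n\in\Q$, so
$$\sigma(y_n)^2=\sigma(c_n)f_n(x_n)>0.$$
Thus $\sigma(A)\subseteq\mathbb R$. But then
$\sigma(v)^2=\sigma(c)f_i(\sigma(u))<0$, which is impossible. This proves
the claim.

So, for $i\notin C$, every zero $(u,v)$ of $P_i$ in $F$ has $u$
transcendental, since otherwise both coordinates would lie in $A$. By
Proposition \ref{prop:fields}(b), $u$ is then interalgebraic with $x_i$.
Consequently, \emph{any} choice of one zero of $P_i$ for each $i\notin C$
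yields a transcendence basis, consisting of the first coordinates.

Now let $E$ be a computable copy of $F$. With a $C$-oracle we can make such
a choice in $E$ by searching, so $I\leq_T C$ by Lemma \ref{lemma:basis}. By
Proposition \ref{prop:fields}(c), $\Cbar$ is c.e.\ in $T$. Since $C$ is
c.e., it follows that $C\leq_T T\leq_T I\leq_T C$ in $E$.
\qed\end{proof}

Taking $\bfc\neq\boldsymbol0$ and applying Lemma \ref{lemma:basis}, we
obtain the following.

\begin{corollary}
Some computable field has no computable copy in which $T$, or any
transcendence basis, is computable.
\qed\end{corollary}

In particular, no Turing functional can convert every presentation of a
field into a copy equipped with its transcendence relation.

For larger spectra we take $k=\Qbar$, so that erased labels leave no trace
in the isomorphism type. As in \cite{KMS19}, one set of labels follows an
oracle computation and another codes the oracle. We let each label occur
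infinitely often, which removes the need to replace erased ones.

\begin{theorem}[Kalimullin, Miller \& Schoutens \cite{KMS19}]
\label{thm:sigma2}
Given any $\Sigma^0_2$ set $S\subseteq\omega$, some computable field $F$
satisfies
$$\DS{F}{T}=\DS{F}{I}=\set{\bfd}{\bfd\text{ is c.e.\ and }S\text{ is c.e.\ in }\bfd}.$$
\end{theorem}
\begin{proof}
We may assume that $0\in S$. Take algebraically independent elements
$z_{i,m}$ for $i\in S$ and $m\in\omega$, and let $M$ be the field obtained
from $\Qbar$ by adjoining each $z_{i,m}$ and a square root of each
$f_i(z_{i,m})$. The field $F(\Qbar,W,t)$ is obtained from $\Qbar$ by
adjoining $x_n$ and a square root of $f_{t(n)}(x_n)$ for each $n\notin W$.
It is therefore isomorphic to $M$ whenever
$$ t(\Wbar)=S,\text{ and }\ \Wbar\cap t^{-1}(i)\text{ is infinite for each }
i\in S. \eqno{(*)}$$

Let $D$ be any c.e.\ set in which $S$ is c.e., say
$S=\mathrm{dom}(\Phi^D)$, and fix a computable enumeration $\la D_s\ra$ of
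$D$. Call $\la i,s\ra$ \emph{correct} if $\Phi^{D_s}(i)$ converges within
$s$ steps and $D_s$ agrees with $D$ below the use of this computation.
Correctness is co-c.e.\ and decidable from $D$. If $i\in S$, then
$\la i,s\ra$ is correct for all large $s$; if $i\notin S$, it is never
correct. Define
$$ W=\set{2\la i,s\ra}{\la i,s\ra\text{ is not correct}}\cup
\set{2m+1}{m\in D},$$
with $t(2\la i,s\ra)=i$ and $t(2m+1)=0$. Then $W$ is c.e., $W\equiv_T D$,
and $(*)$ holds. By Proposition \ref{prop:fields}(a), $F(\Qbar,W,t)$ is a
computable copy of $M$ in which $T\equiv_T I\equiv_T D$.

Since $S$ is $\Sigma^0_2$, the set $D=\emptyset'$ is one such choice; let
$F$ be the resulting field. We have just shown that both spectra of $F$
contain every c.e.\ degree that enumerates $S$. Conversely, in any
computable copy of $F$, Proposition \ref{prop:fields}(c) shows that $S$ is
c.e.\ in $T$, and hence in $I$.
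\qed\end{proof}

\begin{corollary}[\cite{KMS19}]
Given any $\Delta^0_2$ degree $\bfc$, and in particular any c.e.\ degree,
some computable field $F$ satisfies
$$\DS{F}{T}=\DS{F}{I}=\set{\bfd}{\bfd\text{ is c.e.\ and }\bfd\geq\bfc}.$$
\end{corollary}
\begin{proof}
For $C\in\bfc$, the set $C\oplus\Cbar$ is $\Sigma^0_2$, and it is c.e.\ in
$\bfd$ just if $\bfd\geq\bfc$. Apply Theorem \ref{thm:sigma2}.
\qed\end{proof}

As noted in \cite{KMS19}, these spectra lack a least element whenever the
c.e.\ degrees above $\bfc$ do.

\end{document}
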